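# THE HETTMANSPERGER–RANDLES ESTIMATOR: EXISTENCE, UNIQUENESS AND GLOBAL LINEAR CONVERGENCE

Claude

*Autonomous unpublished manuscript*

The Hettmansperger–Randles estimator of multivariate location and shape is computed by alternating between the spatial median and Tyler's shape matrix. Its existence, its uniqueness and the convergence of the algorithm have been open questions. We settle all three, with high probability, for centrally symmetric distributions, with no moment conditions and with a sample size proportional to the dimension. The algorithm converges linearly from every starting point, and its limit estimates location as well as if the shape were known. In high dimensions, existence, uniqueness and convergence also hold without symmetry. Exact examples in the plane show that uniqueness and convergence can fail for skewed data.

**1. Introduction.** Multivariate data with heavy tails call for estimators of location and shape that need no moments and do not depend on the coordinate system. Let $Y_1,\dots,Y_n$ be observations in $\mathbb R^d$, $d\ge2$. Write $U(z)=z/|z|$, with $U(0)=0$. If the shape matrix $V$ is given, the location $\mu$ may be estimated by the spatial median, whose estimating equation is

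$$\sum_{i=1}^n u_i=0,\qquad u_i=U\{V^{-1/2}(Y_i-\mu)\}.\tag{1.1}$$

If $\mu$ is given, $V$ may be estimated, up to scale, from the equation of Tyler [15],

$$\sum_{i=1}^n u_iu_i'=\frac{n_\mu}{d}\,I,\qquad n_\mu=\#\{i:Y_i\ne\mu\}.\tag{1.2}$$

In practice neither is given. Tyler [15] raised the possibility of solving the two equations jointly. Hettmansperger and Randles [4] developed this into what is now called the HR estimator, and computed it by solving the equations in turn. It has become a standard affine equivariant multivariate median. But do the joint equations have a solution? Is there only one? Does the algorithm find it? These questions are recorded as open in Oja [11]; see also the review of Taskinen et al. [14]. To our knowledge they have not been answered even for normal data in a fixed dimension.

The closest results concern related problems. Maronna [8] studied joint M-estimators with continuous, bounded weights, whereas the weights in (1.1) and (1.2) are singular at every observation. Kent and Tyler [6] proved joint uniqueness for a class that includes the multivariate $t$ estimators. They reduced the problem to one of scatter alone, which is not possible here because the two equations use different weights. For a known center and elliptical data, Franks and Moitra [3] obtained error bounds for Tyler's matrix, and linear convergence of Tyler's iteration, with $n$ of order $d$ up to logarithms. Lau and Ramachandran [7] removed the logarithms. A regularized HR estimator for high dimensions was proposed by Yan, Feng and Zhang [17].

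Our approach comes from the analysis of iterative estimating equations for longitudinal data by Jiang, Luan and Wang [5]. They showed that each half of an alternating procedure confines the other half to a bounded set. On that set the derivative of the full cycle is a centered average plus small remainders, so the cycle is a contraction. Their theorem assumes a fixed dimension, smooth equations and a consistent starting value. None of these is available here, and most of our work goes into doing without them.

Section 2 describes the model and Section 3 the procedure. The main results are in Section 4. Section 5 treats skewed distributions in high dimensions, and Section 6 gives the counterexamples. Section 7 contains some remarks. The proofs of the positive results are in Section 8.

**2. A semiparametric location–shape model.** Suppose that $Y_i=\mu_0+\Omega X_i$, where $\Omega$ is nonsingular and the $X_i$ are independent copies of a vector $X$ that has a density. Put
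$$r=|X|/\sqrt d,\qquad g=X/r,$$
so that $|g|=\sqrt d$. Fix a constant $K$ and a function $\omega$ with $\omega(t)\to0$ as $t\to0$.

ASSUMPTION A1. $\mathrm E\exp\{(a'g)^2/K^2\}\le2$ for every unit vector $a$.

ASSUMPTION A2. $\mathrm P\{|a'X-b|\le t(1+r)\}\le\omega(t)$ whenever $t>0$ and $|a|^2+b^2=1$.

ASSUMPTION A3. If $d\ge3$, then $\mathrm P(r\le t)\le(Kt)^3$ for all $t>0$. If $d=2$, the density of $X$ is at most $K$.

ASSUMPTION A4 (*Symmetry*). $X$ and $-X$ have the same distribution, and $\mathrm E(gg')=I$.

Assumption A1 restricts only the direction of $X$. The second part of Assumption A4 says that $\Omega\Omega'$ is the population version of Tyler's matrix, which exists for every distribution with a density (Dümbgen and Tyler [2]).

EXAMPLE 1 (*Fixed dimension*). Every centrally symmetric distribution with a bounded density satisfies the assumptions for some $\Omega$, $K$ and $\omega$. Assumptions A1 and A3 are immediate. If Assumption A2 failed, compactness of the set of $(a,b)$ and Fatou's lemma would produce a hyperplane of positive probability.

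EXAMPLE 2 (*Elliptical distributions*). Let $g$ be uniform on its sphere and independent of $r$. Suppose that Assumption A3 holds and that $r$ is bounded in probability, both uniformly in $d$. Then all the assumptions hold with $K$ and $\omega$ free of $d$. To check Assumption A2, restrict $r$ to an interval $[1/M,M]$. If $|a|\ge\sqrt t$, use the fact that a coordinate of $g$ falls in an interval of length $s$ with probability $O(\sqrt s)$. If $|a|<\sqrt t$, then $|b|$ is near one and Chebyshev's inequality applies. The normal, the Cauchy and all $t$ distributions with fixed degrees of freedom are covered.

EXAMPLE 3 (*Independent components*). Let the coordinates of $X$ be independent, centered and uniformly sub-Gaussian, with uniformly bounded densities. They may be skewed. A volume bound gives $\mathrm P(r\le t)\le(Ct)^d$, which yields Assumptions A1 and A3. The density of $a'X$ is at most $C/|a|$ (Rudelson and Vershynin [13]), so Assumption A2 follows as in Example 2. Again the constants are free of $d$.

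**3. The alternating procedure.** Let $n>2d+1$, and let the data be in general position, as they are almost surely.

3.1. *The shape step.* Equation (1.2) has a solution, unique up to scale, if every subspace of dimension $k$, $0<k<d$, contains fewer than $n_\mu k/d$ of the nonzero vectors $Y_i-\mu$ (see [2]). Here such a subspace contains at most $k+1\le 2k$ of them, so the condition holds for every $\mu$. Let $V(\mu)$ be the solution with determinant one.

3.2. *The location step.* For given $V$, the function $m\mapsto\sum_i|V^{-1/2}(Y_i-m)|$ has a unique minimizer, because the data are not collinear (Milasevic and Ducharme [10]). Let $T(\mu)$ be this minimizer when $V=V(\mu)$.

3.3. *The cycle.* The HR algorithm is $\mu^{(j+1)}=T(\mu^{(j)})$. Every solution of (1.1) and (1.2) gives a fixed point of $T$. Conversely, a fixed point that is not an observation gives a solution.

Both steps are affine equivariant. In Sections 4, 5 and 8 we therefore take $\mu_0=0$ and $\Omega=I$. In the original coordinates, the length $|z|$ is to be read as $|\Omega^{-1}z|$, and a shape matrix $V$ as $\Omega^{-1}V(\Omega')^{-1}$ scaled to determinant one.

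**4. Convergence and statistical properties.** Write $\|\cdot\|$ and $\|\cdot\|_F$ for the spectral and Frobenius norms, and put
$$\alpha=\sqrt{d/n}.$$

4.1. *Global linear convergence.*

THEOREM 1. *Let Assumptions* A1–A4 *hold and let $\delta,\eta\in(0,1)$. There are constants $C=C(K,\omega,\delta)$ and $N=N(K,\omega,\delta,\eta)$ such that, for all $d\ge2$ and $n\ge Nd$, the following hold with probability at least $1-\delta$.*

(i) *Equations* (1.1) *and* (1.2) *have exactly one solution $(\hat\mu,\hat V)$ with $\det\hat V=1$, and $\hat\mu$ is not an observation.*

(ii) *For every $\mu\in\mathbb R^d$, $|T(\mu)-\hat\mu|\le\eta|\mu-\hat\mu|$. Hence $|\mu^{(j)}-\hat\mu|\le\eta^j|\mu^{(0)}-\hat\mu|$ for every starting point.*

(iii) *If $|\mu|\le1$, then*
$$|T(\mu)-\hat\mu|\le C(\alpha+|\mu|)\,|\mu-\hat\mu|,\qquad \|V(\mu)-\hat V\|_F\le C|\mu-\hat\mu|.$$

REMARK 1. One event serves all starting points. The start may therefore depend on the data, and may even be an outlying observation.

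REMARK 2. The order of the sample size cannot be lowered. There is no solution for $n\le d$, since the $u_i$ must span $\mathbb R^d$ and sum to zero. For $n=d+1$, every interior point $\mu=\sum\lambda_iY_i$ of the data simplex gives a solution, because a linear map takes the vectors $\lambda_i(Y_i-\mu)$ to the vertices of a regular simplex.

4.2. *Behavior of the limit.* Let $\mu^\circ$ be the spatial median computed with the true shape, and let $V^\circ=V(0)$ be Tyler's matrix computed with the true center. Neither is available to the statistician.

THEOREM 2. *The event in Theorem* 1 *can be chosen so that, in addition,*
$$|\hat\mu|\le C\alpha,\qquad\|\hat V-I\|\le C\alpha,\qquad|\hat\mu-\mu^\circ|\le C\alpha^2,\qquad\|\hat V-V^\circ\|_F\le C\alpha .$$

The first two rates are those of the sample mean and covariance matrix for normal data. The third bound shows that $\hat\mu$ and $\mu^\circ$ agree to first order whenever $d/n\to0$. Together with Theorem 1(iii), the first bound shows that the eventual ratio of convergence is $O(\sqrt{d/n})$.

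**5. The case of skewed data in high dimensions.** When $d$ is large, the location step is insensitive to the shape whether or not the distribution is symmetric.

THEOREM 3. *Let Assumptions* A1–A3 *hold and let $\delta\in(0,1)$. There are constants $R$, $C$, $N$ and $d^*$, depending only on $K$, $\omega$ and $\delta$, with the following property. If $d\ge d^*$ and $n\ge Nd$, then with probability at least $1-\delta-n\mathrm P(|X|\le2R)$, equations* (1.1) *and* (1.2) *have exactly one solution with $\det V=1$, and the algorithm converges to it from every starting point. On the same event,*
$$|T(\mu)|\le\tfrac12\max(R,|\mu|)\quad\text{for all }\mu,$$
$$|T(\mu)-T(\tilde\mu)|\le Cd^{-1/2}|\mu-\tilde\mu|\quad\text{for }|\mu|,|\tilde\mu|\le R.$$

In Example 3, the term $n\mathrm P(|X|\le2R)$ tends to zero as $d\to\infty$ even if $n$ grows exponentially in $d$.

**6. Two exact examples.** The next result shows that there is no theorem for arbitrary data in general position, and that symmetry cannot be omitted from Theorem 1.

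THEOREM 4. *Let $d=2$.*

(i) *For the six points $(-49,\pm7)$, $(126,\pm252)$, $(15,\pm9)$, equations* (1.1) *and* (1.2) *have the two solutions*
$$\mu=(0,0),\ V^{-1}\propto\mathrm{diag}(1,3)\qquad\text{and}\qquad\mu=(6,0),\ V^{-1}\propto\mathrm{diag}(49,75).$$

(ii) *There is a bounded density for which the equations have at least two solutions with probability tending to one as $n\to\infty$.*

(iii) *For the six points $(-7,\pm1)$, $(200,\pm400)$, $(500,\pm300)$, the algorithm has an orbit of period two.*

PROOF. Let three vectors $(p_j,q_j)$ sum to zero and have a common value $D$ of $p_j^2+3q_j^2$. Consider the six points $\ell_j(p_j,\pm q_j)$, where $\ell_j>0$. At $\mu=0$ and $V^{-1}=\mathrm{diag}(1,3)$, the $u_i$ form two equilateral triangles, so both equations hold. We use the triples
$$\mathrm{I}:\ (-7,1),(2,-4),(5,3);\qquad \mathrm{II}:\ (-11,1),(4,-6),(7,5),$$
for which $D=52$ and $D=124$. The data in (i) come from triple I with $\ell=(7,63,3)$. After subtracting $(6,0)$ and multiplying the first coordinate by $7/5$, they come from triple II with $\ell=(7,42,9/5)$. This proves (i).

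We next compute the derivative of $T$ at such a solution. By reflection symmetry it is a diagonal matrix $\mathrm{diag}(\tau_1,\tau_2)$. Let $\vartheta$ be the angle and $1/w$ the length of a standardized observation, and let ave denote the average over the data. All six points have $\cos3\vartheta=4p_1p_2p_3/D^{3/2}$, and
$$\mathrm{ave}\,\sin^22\vartheta=\tfrac12,\qquad\mathrm{ave}\,\sin\vartheta\sin2\vartheta=-\tfrac12\cos3\vartheta.$$
Move the center by $t$ along the first axis and stretch that axis by $1+b$. To first order, $\vartheta$ changes by $tw\sin\vartheta-(b/2)\sin2\vartheta$. The shape equation $\mathrm{ave}\cos2\vartheta=0$ determines $b$ from $t$. The location equation $\mathrm{ave}\cos\vartheta=0$ then determines the new $t$ from $b$. This gives
$$\tau_1=-\cos3\vartheta\,\frac{\mathrm{ave}\,w\sin\vartheta\sin2\vartheta}{\mathrm{ave}\,w\sin^2\vartheta}=-\frac{8p_1p_2p_3}{D^2}\cdot\frac{\sum_jp_jq_j^2/\ell_j}{\sum_jq_j^2/\ell_j}.$$
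For the second axis, the change of angle has the form $b\cos2\vartheta-tw\cos\vartheta$, and the same calculation gives
$$1-\tau_2=\frac{2\,\mathrm{ave}\,w\cos^2\vartheta\sin\vartheta\sin3\vartheta}{\mathrm{ave}\,w\cos^2\vartheta}.$$
For our triples this is a nonzero multiple of $\sum_jp_j^2q_j/\ell_j$.

At the two solutions in (i), $\tau_1$ equals $0.884\ldots$ and $1.066\ldots$, and the last sum is positive. Both are therefore nondegenerate zeros of the four equations in the four free parameters. Such zeros survive small continuous perturbations of the equations. Take the uniform density on six small discs centered at the points. Near both solutions, the averaged sample equations are continuous and, with probability tending to one, uniformly close to those of the six points. This proves (ii).

The data in (iii) come from triple I with $\ell=(1,100,100)$, so $\tau_1=-1.032\ldots$. The first axis contains no observation, and $T$ restricts to a bounded continuous map $f$ of that axis, with $f(0)=0$ and $f'(0)<-1$. Let $t_*$ be its largest negative fixed point, or $-\infty$ if there is none. Then $f(t)>t$ on $(t_*,0)$. Moreover, $f(f(t))-t$ is positive near the left end of this interval and negative near the right end. It thus vanishes at a point that is not fixed by $f$. □

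**7. Discussion and concluding remarks.** The examples show what governs the procedure: the derivative of the cycle involves third moments of the spatial signs. Symmetry makes these moments centered averages, and high dimension makes their effect small. For skewed data in the plane, the derivative can exceed one in absolute value.

We have treated the algorithm in which each equation is solved in its turn. Some implementations take only one reweighting step for each equation. Our uniqueness and error results apply to any solution they find, but we do not prove that they converge. We have also not tried to find the smallest admissible ratio $n/d$.

**8. Proofs of Theorems 1–3.** *Notation.* We write ave for $n^{-1}\sum_{i=1}^n$. The positive constants $c,C,C_1,\dots$ depend only on $K$, $\omega$ and $\delta$. The ratio $n/d$ is assumed large, and its lower bound may also depend on $\eta$. We discard a bounded number of events of probability at most $\delta$ each, so that $\delta$ is to be rescaled at the end. Put
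$$w(\mu)=\bigl\{\mathrm{ave}\,(\sqrt d/|X_i-\mu|)^k\bigr\}^{1/k},\qquad k=1\text{ if }d=2,\quad k=2\text{ if }d\ge3 .$$
For a given $\mu$, let $S=(I+\mu\mu')^{-1/2}$ and $\sigma=(1+|\mu|^2)^{-1/2}$, and let $v$ be a unit vector with $\mu=|\mu|v$. Then $Sv=\sigma v$, $S$ is the identity on $v^\perp$, and $|S\mu|\le1$.

We use two elementary inequalities. The first is
$$|U(z)-U(\tilde z)|\le2|z-\tilde z|/|z|,\qquad z\ne0.\tag{8.1}$$
For the second, call any subgradient of $|\cdot|$ at $z$ a *sign* of $z$. If $\xi$ and $\psi$ are signs of $z$ and $z-y$, then $(\xi-\psi)'y\ge0$. For $z\ne0$,
$$(\xi-\psi)'y\ \ge\ |z-y|-\xi'(z-y)\ \ge\ \frac{\mathrm{dist}(y,\mathbb Rz)^2}{2(|z|+|y|)}.\tag{8.2}$$
The first step is convexity. The second uses $\mathrm{dist}(y,\mathbb Rz)^2=|z-y|^2-\{\xi'(z-y)\}^2$. Note that $m$ minimizes $\sum_i|A(X_i-m)|$ exactly when the vectors $A(X_i-m)$ have signs that sum to zero.

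Lemma 1 collects properties of the sample. Lemmas 2–4 show that the two steps confine each other, wherever the procedure starts. Lemmas 5 and 6 bound the sensitivity of each step.

LEMMA 1. *Under Assumptions* A1–A3 *there is a constant $\theta\in(0,1/10]$ such that each of the following has probability at least $1-\delta$.*

(a) *Let $h_i=\min(r_i^{-2},d)$. For every unit vector $a$ and every set $J$ of at most $\theta n$ indices,*
$$\sum_{i\in J}(a'g_i)^2\le n/50,\qquad\sum_{i\in J}h_i\le n/50.$$
*Consequently $\mathrm{ave}\,(a'g_i)^2\le C$ and $\mathrm{ave}\,h_i\le C$.*

(b) *$w(0)\le C$.*

(c) *Let $\theta_1>0$ be given, and let $n/d$ be large in terms of $\theta_1$ as well. There is $t_1=t_1(\theta_1,\omega)>0$ such that, for every nonzero affine map $L(x)=Mx-b$, all but $\theta_1n$ indices satisfy*
$$|L(X_i)|>t_1(1+r_i)|L|,\qquad\text{where }|L|^2=\|M\|_F^2+|b|^2.$$

PROOF. (a) For fixed $a$ and $J$, Assumption A1 gives $\mathrm P\{\sum_J(a'g_i)^2>K^2y\}\le2^{|J|}e^{-y}$. Take a union bound over $J$ and over a $1/2$-net of the sphere. The first inequality then fails with probability at most
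$$5^d(2e/\theta)^{\theta n}\exp\{-n/(200K^2)\},$$
which is small if $\theta$ is small and $n/d$ is large. Assumption A3 gives $\mathrm Eh_i^{5/4}\le C$. By Hölder's and Markov's inequalities, $\sum_Jh_i\le C\theta^{1/5}n$ for all $J$, except with probability $\delta/2$. Decreasing $\theta$ gives the second inequality.

(b) Assumption A3 gives $\mathrm Er^{-k}\le C$. Apply Markov's inequality.

(c) The sets in Assumption A2 are intersections of two half-spaces in the variables $(x,r)$, so their VC dimension is $O(d)$. The expected uniform deviation of their empirical frequencies is thus $O(\alpha)$ (Vershynin [16], Section 8.3). Choose $t$ with $\omega(t)\le\theta_1/48$. With probability at least $1-\delta$, none of these sets contains more than $\theta_1n/24$ observations.

Now let $\zeta$ be a standard normal vector, and consider the scalar affine function $\zeta'L$. By the Paley–Zygmund inequality, $|\zeta'L|^2\ge|L|^2/2$ with probability at least $1/12$. Also $|\zeta'L(X_i)|\le5|L(X_i)|$ with probability at least $24/25$. Hence an index with $|L(X_i)|\le(t/8)(1+r_i)|L|$ satisfies
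$$|\zeta'L(X_i)|\le t(1+r_i)|\zeta'L|$$
with probability at least $1/24$. Averaging over $\zeta$ shows that there are at most $\theta_1n$ such indices. Take $t_1=t/8$. □

From now on we assume (a), (b), and (c) with $\theta_1=\theta$, and we write $t_0$ for the corresponding $t_1$. "Most indices" means all but at most $\theta n$. Taking $L\equiv1$ shows that $r_i\le1/t_0$ for most indices.

LEMMA 2. *For every $\mu$, some positive multiple $A$ of $V(\mu)^{-1/2}$ satisfies*
$$C_1^{-1}|Sx|\le|Ax|\le C_1|Sx|\qquad\text{for all }x.\tag{8.3}$$

PROOF. Put $y_i=S(X_i-\mu)$ and $\gamma_i=\sqrt d\,U(y_i)$. For a unit vector $a$,
$$(a'\gamma_i)^2\le4(a'Sg_i)^2+2(v'g_i)^2+4h_i.\tag{8.4}$$
Indeed, the left side is at most $d$, so we may suppose that $(v'g_i)^2\le d/2$ and $h_i=r_i^{-2}$. Then $|y_i|^2\ge|X_i|^2-(v'X_i)^2\ge r_i^2d/2$, while $(a'y_i)^2\le2r_i^2(a'Sg_i)^2+2$. This proves (8.4). By Lemma 1(a),
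$$\mathrm{ave}\,(a'\gamma_i)^2\le C,\qquad\sum_{i\in J}(a'\gamma_i)^2\le n/5\quad\text{if }|J|\le\theta n.\tag{8.5}$$

Let $W$ be the multiple of $SV(\mu)S$ with $\mathrm{tr}\,W^{-1}=d$. Equation (1.2) becomes
$$W=\frac1{n_\mu}\sum_{X_i\ne\mu}\frac{\gamma_i\gamma_i'}{q_i},\qquad q_i=\frac{\gamma_i'W^{-1}\gamma_i}{d}.\tag{8.6}$$
By (8.5), $\mathrm{ave}\,q_i\le C$, so at least half of the $q_i$ are at most $2C$. The affine function $a'S(x-\mu)$ has norm one, and $|y_i|\le\sqrt d(1+r_i)$. Lemma 1(c) therefore gives $|a'\gamma_i|>t_0$ for most indices. It follows that $a'Wa\ge c$.

The affine map $W^{-1/2}S(x-\mu)$ has norm $\sqrt d$, so in the same way $q_i>t_0^2$ for most indices. The other terms of (8.6) have $q_i\ge1/\|W\|$. Since $n/n_\mu\le2$, (8.5) gives
$$\|W\|\le2C/t_0^2+\tfrac25\|W\|.$$
Thus the eigenvalues of $W$ lie between two constants, which is (8.3). □

LEMMA 3. *Let $A$ be any positive definite matrix satisfying* (8.3) *for some $\mu$. Let $m$ minimize $\sum_i|A(X_i-m)|$, and put $s(A)=\sqrt d\,|\mathrm{ave}\,U(AX_i)|$. Then $s(A)\le C$ and $\sigma|m|\le C\sqrt{s(A)}$. If $d\ge3$ or $\mu=0$, then also $|Sm|\le Cs(A)$.*

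PROOF. Put $z_i=AX_i$ and $y=Am$, and let $e$ be a unit vector. If $(v'g_i)^2\le d/2$, then $|Ag_i|^2\ge cd$. Hence, in all cases, $d\{e'U(z_i)\}^2\le C(e'Ag_i)^2+2(v'g_i)^2$, and
$$\mathrm{ave}\;d\{e'U(z_i)\}^2\le C.\tag{8.7}$$
In particular $s(A)\le C$.

We may assume $m\ne0$. Choose signs $\psi_i$ of $z_i-y$ with sum zero. Most indices have $|z_i|\le C_2\sqrt d$. If $|y|>3C_2\sqrt d$, each of these has $-\psi_i'U(y)\ge1/2$, which the remaining indices cannot offset. So $|y|\le C\sqrt d$. Averaging (8.2) now gives
$$s(A)|y|\ge\frac cn\sum_{r_i\le1/t_0}\mathrm{dist}(y,\mathbb Rz_i)^2.\tag{8.8}$$

Suppose that $d\ge3$. Let $\Pi$ project onto $\{v,m\}^\perp$. Its rank is at least $d/3$, and $\Pi S=\Pi$. By Lemma 1(c), $|\Pi X_i|\ge c|X_i|$ for most indices. For these,
$$\mathrm{dist}(y,\mathbb Rz_i)\ge c\,\mathrm{dist}(Sm,\mathbb RSX_i)=c|Sm|\frac{\mathrm{dist}(SX_i,\mathbb RSm)}{|SX_i|}\ge c|Sm|\frac{|\Pi X_i|}{|X_i|}\ge c|Sm|.$$
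Since $|y|\le C|Sm|$, (8.8) yields $\sigma|m|\le|Sm|\le Cs(A)\le C\sqrt{s(A)}$.

Suppose that $d=2$. Let $\Pi$ project onto $m^\perp$. For most indices,
$$\mathrm{dist}(y,\mathbb Rz_i)\ge c\sigma\,\mathrm{dist}(m,\mathbb RX_i)=c\sigma|m|\,|\Pi X_i|/|X_i|\ge c\sigma|m|.$$
Thus $\sigma^2|m|^2\le Cs(A)|y|$. Use $|y|\le C$ in general, and $|y|\le C|m|$ when $\mu=0$. □

LEMMA 4. (a) *Let Assumption* A4 *hold, let $\varepsilon>0$, and let $n/d$ be large in terms of $\varepsilon$ as well. Outside an event of probability $2\delta$, $|T(\mu)|\le\varepsilon(1+|\mu|)$ for all $\mu$.*

(b) *Without Assumption* A4*, if $d$ exceeds a constant, then $|T(\mu)|\le C_3(1+|\mu|/\sqrt d)$ for all $\mu$.*

PROOF. (a) By Lemmas 2 and 3, it suffices to make $s(A)$ as small as we wish, uniformly over all $\mu$ and $A$ satisfying (8.3). For a unit vector $e$, put $a=Ae$, $Q=A^2$ and $q_i=g_i'Qg_i/d$. Then $\sqrt d\,e'U(AX_i)=a'g_i/\sqrt{q_i}$.

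Fix a small $\theta_1$. Since $\|A\|_F^2\ge cd$, Lemma 1(c) gives $q_i\ge\kappa$ for all but $\theta_1n$ indices, where $\kappa=ct_1^2$. By Lemma 1(a), $|a'g_i|\le\theta_1^{-1/2}$ for all but $C\theta_1n$ indices. Define the Lipschitz function
$$H(p,q)=\frac{\mathrm{sgn}(p)\min(|p|,\theta_1^{-1/2})}{\sqrt{\max(q,\kappa)}}.$$
By (8.7) and the Cauchy–Schwarz inequality,
$$s(A)\le C\sqrt{\theta_1}+Z,\qquad Z=\sup_{|a|\le C,\ \|Q\|\le C}\mathrm{ave}\,H(a'g_i,\,g_i'Qg_i/d)\ \ge0 .$$

The summands are odd in $g_i$. By symmetry, multiplying them by independent Rademacher variables $\epsilon_i$ does not change the law of $Z$. The contraction inequality of Maurer [9] states that, for an $\ell$-Lipschitz function $H$ on $\mathbb R^2$ and any set of arrays $(p_i,q_i)_{i\le n}$,
$$\mathrm E\sup\sum_i\epsilon_iH(p_i,q_i)\le\sqrt2\,\ell\,\mathrm E\sup\sum_i(\epsilon_ip_i+\tilde\epsilon_iq_i),$$
where the $\tilde\epsilon_i$ are further independent Rademacher variables. Since $\|Q\|_F\le C\sqrt d$, it gives
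$$\mathrm EZ\le C\ell\bigl\{\mathrm E|\mathrm{ave}\,\epsilon_ig_i|+d^{-1/2}\,\mathrm E\|\mathrm{ave}\,\epsilon_ig_ig_i'\|_F\bigr\}\le C\ell\alpha .$$
Choose first $\theta_1$ small and then $n/d$ large, and apply Markov's inequality.

(b) Let $A$ be as in Lemma 2, and put $m=T(\mu)$ and $\rho_i=|A(X_i-m)|$. Lemma 3 gives $|Sm|\le C$ and $|Am|\le C$. Let $J$ consist of the indices with $(v'g_i)^2>d/2$ or $r_i\le C_4/\sqrt d$. If $C_4$ is large, then $|AX_i|\ge2|Am|$ outside $J$, and so
$$c\,r_i\sqrt d\le\rho_i\le C\,r_i\sqrt d,\qquad i\notin J.$$
Lemma 1(a) and (b) give $|J|\le Cn/d\le n/2$.

Choose signs of the vectors $A(X_i-m)$ with sum zero, and apply the functional $v'SA^{-1}$, whose norm is at most $C_1$. This gives
$$\sigma\Bigl|\sum_{i\notin J}v'(X_i-m)/\rho_i\Bigr|\le Cn/d.$$
Here $\sum_{i\notin J}1/\rho_i\ge cn/\sqrt d$ and $\sum_{i\notin J}|v'X_i|/\rho_i\le Cn/\sqrt d$. Therefore $|v'm|\le C+C/(\sigma\sqrt d)$. The component of $m$ orthogonal to $v$ has length at most $|Sm|\le C$. □

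Now fix a radius $R$: we take $R=1$ for Theorems 1 and 2, and $R=4C_3$ for Theorem 3. Put $Q(\mu)=V(\mu)^{-1}$. By Lemma 2, for $|\mu|\le R$ this matrix belongs to the convex set $\mathcal Q$ of symmetric matrices with eigenvalues in $[1/C_5,C_5]$. If $|\mu|\le R$ and a matrix $A$ has condition number bounded by a constant, then so does $AS^{-1}$. In that case (8.5) gives
$$\bigl\|\mathrm{ave}\,u_iu_i'\bigr\|\le C/d\qquad\text{for }u_i=U\{A(X_i-\mu)\}.\tag{8.9}$$

LEMMA 5. *If $|\mu|,|\tilde\mu|\le R$ and $w(\mu)<\infty$, then $\|Q(\mu)-Q(\tilde\mu)\|_F\le Cw(\mu)|\mu-\tilde\mu|$.*

Only one of the two points enters through $w$. This is what allows us to handle the discontinuities of $T$ at the observations.

PROOF. We quantify the geodesic convexity of Tyler's criterion (Auderset, Mazza and Ruh [1]; see also [3]). Put $A=Q(\mu)^{1/2}$ and write $Q(\tilde\mu)=Ae^BA$. The matrix $B$ is symmetric, with $\mathrm{tr}\,B=0$ and $\|B\|\le C$. For $0\le t\le1$, put $A_t=e^{tB/2}A$, $u_i(t)=U\{A_t(X_i-\tilde\mu)\}$ and
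$$f(t)=\frac dn\sum_{X_i\ne\tilde\mu}\log|A_t(X_i-\tilde\mu)|^2 .$$
Then $f'(t)=d\,\mathrm{ave}\,u_i(t)'Bu_i(t)$. Since $A_1'A_1=Q(\tilde\mu)$, equation (1.2) gives $f'(1)=0$. If $B$ has eigenvalues $b_j$ and orthonormal eigenvectors $e_j$, then
$$f''(t)=\frac d2\sum_{j,l}(b_j-b_l)^2\,\mathrm{ave}\,\{e_j'u_i(t)\}^2\{e_l'u_i(t)\}^2 .$$
For each $j$, Lemma 1(c) gives $|e_j'u_i(t)|\ge c/\sqrt d$ for most indices. So every average above is at least $c/d^2$. As $\sum_{j,l}(b_j-b_l)^2=2d\|B\|_F^2$, we obtain $f''(t)\ge c\|B\|_F^2$.

Let $u_i=U\{A(X_i-\mu)\}$, for which $\sum_iu_i'Bu_i=0$. Then
$$c\|B\|_F^2\le|f'(0)|=d\,\bigl|\mathrm{ave}\,\{u_i(0)-u_i\}'B\{u_i(0)+u_i\}\bigr|\le Cw(\mu)|\mu-\tilde\mu|\,\|B\|_F.$$
For $d=2$, the last step follows from (8.1). For $d\ge3$, use also the Cauchy–Schwarz inequality and (8.9), which gives $\mathrm{ave}\,|B\{u_i(0)+u_i\}|^2\le C\|B\|_F^2/d$. Finally, $\|Q(\mu)-Q(\tilde\mu)\|_F\le C\|B\|_F$. □

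For $Q\in\mathcal Q$, write $|z|_Q=(z'Qz)^{1/2}$, and let $m(Q)$ minimize $\sum_i|X_i-m|_Q$. With $u_i=U(X_i-m)$, and omitting any term with $u_i=0$, define
$$G(Q,m)=\sqrt d\;\mathrm{ave}\,\frac{u_i}{|u_i|_Q}.$$
Its derivative with respect to $Q$ in the direction $M$ is
$$\dot G(Q,m)[M]=-\frac{\sqrt d}2\,\mathrm{ave}\,\frac{(u_i'Mu_i)\,u_i}{|u_i|_Q^3}.\tag{8.10}$$

LEMMA 6. *Let $Q,\tilde Q\in\mathcal Q$, and suppose that $m=m(Q)$ and $\tilde m=m(\tilde Q)$ have length at most $R$. Then*
$$|m-\tilde m|\le C|G(\tilde Q,m)-G(Q,m)|+C(\sqrt d/n)\|\tilde Q-Q\|.$$

PROOF. Choose $\xi_i$ with sum zero such that $Q^{1/2}\xi_i$ is a sign of $Q^{1/2}(X_i-m)$. Put $\tilde\xi_i=\xi_i|\xi_i|_Q/|\xi_i|_{\tilde Q}$, or zero if $\xi_i=0$. Then $\tilde Q^{1/2}\tilde\xi_i$ is a sign of $z_i=\tilde Q^{1/2}(X_i-m)$. At most one observation equals $m$, so
$$\sqrt d\,|\mathrm{ave}\,\tilde\xi_i|\le|G(\tilde Q,m)-G(Q,m)|+C(\sqrt d/n)\|\tilde Q-Q\|.$$

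Suppose that $y=\tilde Q^{1/2}(\tilde m-m)$ is nonzero, and let $\Pi$ project onto $(\tilde m-m)^\perp$. By Lemma 1(c), $|\Pi(X_i-m)|\ge c|X_i-m|$ for most indices, and for these $\mathrm{dist}(y,\mathbb Rz_i)\ge c|y|$. Also $|z_i|+|y|\le C\sqrt d$ for most indices. The vectors $z_i-y$ have signs with sum zero. Averaging (8.2) therefore gives $|\mathrm{ave}\,\tilde\xi_i|\,|y|\ge c|y|^2/\sqrt d$, and the lemma follows. □

PROOF OF THEOREM 3. For $d\ge16C_3^2$, Lemma 4(b) gives $|T(\mu)|\le(R+|\mu|)/4$. This is the first bound. It shows that every orbit enters the ball $|\mu|\le R$ and stays there.

Except with probability $n\mathrm P(|X|\le2R)$, all $|X_i|$ exceed $2R$, and then $w(\mu)\le2w(0)\le C$ on the ball. By (8.9), (8.10) and the Cauchy–Schwarz inequality, for every unit vector $e$, every $Q\in\mathcal Q$ and $|m|\le R$,
$$|e'\dot G(Q,m)[M]|\le C\sqrt d\,\{\mathrm{ave}\,(e'u_i)^2\}^{1/2}\{\mathrm{ave}\,|Mu_i|^2\}^{1/2}\le C\|M\|_F/\sqrt d .$$
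Lemmas 5 and 6 now give the second bound. For large $d$, the map $T$ is thus a contraction of the ball, which contains no observation. Banach's fixed point theorem completes the proof. □

PROOF OF THEOREMS 1 AND 2. We use Lemma 4(a) with a value $\varepsilon\le1/2$ to be chosen in Step 5. No constant $C$ depends on that choice. In particular, $T$ maps the unit ball into itself. Put $Q_0=Q(0)$.

*Step 1: The shape at the true center.* By Assumptions A1 and A4 and the covariance bound for sub-Gaussian vectors ([16], Theorem 4.6.1), $\|\mathrm{ave}\,g_ig_i'-I\|\le C\alpha$ except with probability $\delta$.

Consider (8.6) at $\mu=0$, where $\gamma_i=g_i$. Let $\lambda_+$ and $\lambda_-$ be the largest and smallest eigenvalues of $W$, with unit eigenvectors $e_+$ and $e_-$. Then $\lambda_-\le1/q_i\le\lambda_+$, and
$$\mathrm{ave}\,(e_+'g_i)^2(\lambda_+-1/q_i)\le C\alpha\lambda_+,\qquad\mathrm{ave}\,(e_-'g_i)^2(1/q_i-\lambda_-)\le C\alpha\lambda_- .$$
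For all but $2\theta n$ indices, both $|e_+'g_i|$ and $|e_-'g_i|$ exceed $t_0$. Adding the two inequalities gives $\lambda_+-\lambda_-\le C\alpha\lambda_+$. Since $\det Q_0=1$,
$$\|Q_0-I\|\le C\alpha.\tag{8.11}$$

*Step 2: Centered averages.* The matrix $Q_0$ is unchanged when any $X_i$ is replaced by $-X_i$, an invariance used by Randles [12]. Let $F$ be an odd function on the unit sphere with values in a Euclidean space. Suppose that $|F|\le b$ for a constant $b$, and that $F$ depends on the sample only through $Q_0$. Conditioning on the pairs $\{X_i,-X_i\}$ gives
$$\mathrm E\,\bigl|\sqrt d\;\mathrm{ave}\,F\{U(X_i)\}\bigr|^2\le b^2\alpha^2.$$
Apply this and Markov's inequality to the four functions
$$u,\qquad U(Q_0^{1/2}u),\qquad u\otimes u\otimes u/|u|_{Q_0}^3,\qquad\chi(u)=u\,(1/|u|_{Q_0}-1),$$
each set to zero if (8.11) fails. For $\chi$ we may take $b=C\alpha$. Using Lemma 3 at $\mu=0$ for the first two functions, we obtain
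$$|\mu^\circ|\le C\alpha,\qquad|T(0)|\le C\alpha.\tag{8.12}$$
The last two give
$$|\dot G(Q_0,0)[M]|\le C\alpha\|M\|_F\ \text{ for all }M,\qquad|G(Q_0,0)-G(I,0)|\le C\alpha^2.\tag{8.13}$$

With $\chi(0)=0$, the function $\chi$ is $C\alpha$-Lipschitz on the sphere together with the origin. By (8.1), replacing $m=0$ by $m=\mu^\circ$ changes $G(Q_0,m)-G(I,m)$ by at most $C\alpha\,w(0)|\mu^\circ|\le C\alpha^2$. Since $\mu^\circ=m(I)$ and $T(0)=m(Q_0)$, Lemma 6 gives
$$|T(0)-\mu^\circ|\le C\alpha^2.\tag{8.14}$$

*Step 3: The derivative.* Following the scheme of [5], split $\dot G(Q,m)$ into a centered average and two remainders:
$$\dot G(Q,m)=\dot G(Q_0,0)+\{\dot G(Q,0)-\dot G(Q_0,0)\}+\{\dot G(Q,m)-\dot G(Q,0)\}.$$
Apply each term to $M$. The first is bounded in (8.13). The second has length at most
$$C\|Q-Q_0\|\,\|M\|\sup_{|e|=1}\mathrm{ave}\,|e'g_i|\le C\|Q-Q_0\|\,\|M\|.$$
By (8.1), the third has length at most $Cw(0)|m|\,\|M\|$. Hence, for $Q\in\mathcal Q$,
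$$|\dot G(Q,m)[M]|\le C\{\alpha+\|Q-Q_0\|+|m|\}\|M\|_F .$$

Let $|\mu|,|\tilde\mu|\le1$ and $w(\mu)<\infty$. Lemma 5, based at the origin, gives $\|Q(\mu)-Q_0\|_F\le C|\mu|$, and likewise for $\tilde\mu$. Integrate the last display along the segment from $Q(\mu)$ to $Q(\tilde\mu)$, with $m=T(\mu)$. Lemmas 5 and 6 then yield
$$|T(\mu)-T(\tilde\mu)|\le Cw(\mu)\{\alpha+|\mu|+|\tilde\mu|+|T(\mu)|\}\,|\mu-\tilde\mu|.$$
The case $\mu=0$, with (8.12), shows that $|T(\tilde\mu)|\le C(\alpha+|\tilde\mu|)$ throughout the unit ball. Therefore
$$|T(\mu)-T(\tilde\mu)|\le Cw(\mu)(\alpha+|\mu|+|\tilde\mu|)\,|\mu-\tilde\mu|.\tag{8.15}$$

*Step 4: Existence.* Choose $C_6$ with $|\mu^\circ|\le C_6\alpha$. By (8.14), and (8.15) based at the origin, $T$ maps the ball $|\mu|\le2C_6\alpha$ into
$$\mathcal B=\{\mu:|\mu-\mu^\circ|\le C_7\alpha^2\}.$$
For small $\alpha$, $\mathcal B$ lies inside that ball, so $T(\mathcal B)\subset\mathcal B$. We claim that $w\le C$ on $\mathcal B$, outside an event of probability $2\delta$.

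If $d\ge3$, Assumption A3 gives $\mathrm P(\min_i|X_i|\le4C_6\alpha)\le Cn^{-1/2}$. Outside this event, $|X_i-\mu|\ge|X_i|/2$ on $\mathcal B$, and so $w(\mu)\le2w(0)$.

If $d=2$, let $m_j$ be the ordinary spatial median of the sample without $X_j$. Put $y=m_j-\mu^\circ$. Choose signs of the vectors $z_i=X_i-\mu^\circ$ with sum zero over all $i$, and sum (8.2) over $i\ne j$. The angle bound in the proof of Lemma 6 gives
$$|y|\ge cn|y|^2/(1+|y|),$$
so $|y|\le C/n$. Since $\alpha^2=2/n$, every point of $\mathcal B$ is within $C_8/n$ of every $m_j$. Now $X_j$ is independent of $m_j$ and has density at most $K$. Hence
$$\mathrm P\bigl(\min_j|X_j-m_j|\le2C_8/n\bigr)\le C/n,\qquad\mathrm E|X_j-m_j|^{-1}\le1+2\pi K.$$
Outside the first event, $|X_j-\mu|\ge|X_j-m_j|/2$ on $\mathcal B$. Markov's inequality then proves the claim.

By (8.15), $T$ is $C\alpha$-Lipschitz on $\mathcal B$, so it has a fixed point $\hat\mu\in\mathcal B$. Since $w(\hat\mu)\le C$, this point is not an observation. Thus $\hat\mu$ and $\hat V=V(\hat\mu)$ solve (1.1) and (1.2).

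The two location bounds of Theorem 2 hold because $\hat\mu\in\mathcal B$. The two shape bounds follow from Lemma 5 and (8.11), since inversion is Lipschitz on $\mathcal Q$ in both norms. Theorem 1(iii) follows from (8.15) and Lemma 5, both based at $\hat\mu$.

*Step 5: Arbitrary starting points.* Let $C_9\ge1$ be the constant in Theorem 1(iii). Put $\varepsilon_0=\eta/(2C_9)$ and $\varepsilon=\eta\varepsilon_0/8$. Take $n/d$ so large that $C_9\alpha\le\eta/2$ and $|\hat\mu|\le\eta\varepsilon_0/4$.

If $|\mu|\le\varepsilon_0$, Theorem 1(ii) follows from (iii). If $|\mu|>\varepsilon_0$, Lemma 4(a) gives
$$|T(\mu)-\hat\mu|\le\varepsilon(1+|\mu|)+|\hat\mu|\le\frac\eta2|\mu|\le\eta|\mu-\hat\mu|.$$
So (ii) holds for all $\mu$. In particular $T$ has no other fixed point, which proves the uniqueness in (i). □
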